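# Unlinking numbers of special alternating links beyond the signature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCoy and Park proved that if the 4-ball crossing number of a special alternating link equals the signature bound, then every alternating diagram can be unlinked with that many crossing changes. We prove a version with no sharpness hypothesis. The unlinking number of the diagram is at most $12|\sigma|$ times the number of positive double points of any immersed discs bounded by the link. A similar bound holds for all positive diagrams. We also show that genus one alternating knots have unbounded unknotting number, and we compute the unknotting number of positive odd pretzel knots with one long column. The main tool is singular instantons with small holonomy.

## 1. Introduction

Links are oriented and manifolds are smooth. For a diagram $D$ of a link $L$, let $u(D)$ be the least number of crossings of $D$ whose change gives an unlink. Let $c_4(L)$ be the least number of double points of a normally immersed union of discs in $B^4$ bounded by $L$. Let $c^+(L)$ be the least number of *positive* double points, with any number of negative ones allowed. Then
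$$c^+(L)\le c_4(L)\le u(L)\le u(D).$$

Let $L$ be a non-split special alternating link with $k$ components. We always mirror it so that its reduced alternating diagrams are positive. The signature bound [NO] is
$$c^+(L)\ge p:=\tfrac12\big(|\sigma(L)|+k-1\big).$$

### Previous results

McCoy and Park [MP] proved that if $c_4(L)=p$, then $u(D)=p$ for every alternating or minimal diagram $D$. When $u(D)>p$, their theorem gives $c_4(L)\ge p+1$, however large $u(D)$ is. The obstructions of Owens [Ow], Owens–Strle [OS] and Nagel–Owens [NO] likewise test equality in the signature bound. See [Le] for recent computations.

Daemi and Scaduto [DS] obtained larger gaps for connected sums. Let $K(m,n)$ be the double twist knot with two antiparallel twist regions of $2m$ and $2n$ positive crossings. It is special alternating of genus one. They proved
$$c^+\big(\#^gK(m,n)\big)\ge 2g\,\frac{(2m-1)(2n-1)}{4mn-1}.$$
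This bound is less than twice the genus, and for $K(m,n)$ itself it gives at most $c^+\ge2$.

### New results

**Theorem A.** *Let $L$ be a non-split special alternating link, and let $D$ be any alternating or minimal diagram of $L$.*

1. *We have $c^+(L)\le c_4(L)\le u(L)\le u(D)\le 12\,|\sigma(L)|\,c^+(L)$.*
2. *If $c^+(L)=p$, then $u(D)=p$.*

*Consequently*
$$u(D)-p\le 12\,|\sigma(L)|\,(p+1)\,\big(c^+(L)-p\big).$$

The theorem of [MP] is the case $c_4(L)=p$. The main new statement is (1). Exact equality cannot persist even one step above the signature bound, since $9_{35}$ has $p=1$, $c_4=2$ and $u=3$ [Ow, OS].

Part (1) extends to all positive links. Let $\beta(D)$ be the first Betti number of the Seifert graph of $D$.

**Theorem B.** *Every positive diagram $D$ of a link $L$ satisfies*
$$u(D)\le 12\,\beta(D)\,c^+(L)\qquad\text{and}\qquad u(D)\le 24\,c^+(L)^2 .$$

So on any family of special alternating links, if one of $c^+$, $c_4$, $u$ and $u(D)$ is bounded, then all four are. This fails for general alternating knots, as the slice knots $K\#-K$ show. The key step is the following estimate.

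**Theorem C.** *For all $m,n\ge1$,*
$$\tfrac14\min(m,n)<c^+(K(m,n))\le u(K(m,n))\le\min(m,n).$$

I know of no earlier proof that $u$ or $c_4$ is unbounded on these knots. We also obtain exact values arbitrarily far above the signature bound.

**Theorem D.** *Choose two adjacent, oppositely oriented strands in a knot diagram. Suppose that the oriented band move between them gives a link with linking number $\ell\geq 1$. Let $K_n$ be obtained by inserting $n$ full twists, with positive crossings, into these strands. Then $c^+(K_n)\ge\ell$ for all sufficiently large $n$.*

*In particular, fix positive odd integers $a_1,\dots,a_{2g}$. For all sufficiently large odd $a$, the pretzel knot $P(a_1,\dots,a_{2g},a)$ and its standard diagram $D$ satisfy*
$$c^+=c_4=u=u(D)=\tfrac12(a_1+\dots+a_{2g}).$$

The signature bound for these pretzel knots is only $g$. Since $K(m,n)=P(2m-1,1,2n-1)$, we get $u(K(m,n))=m$ for large $n$. I do not know whether the factor $12|\sigma(L)|$ in Theorem A can be replaced by an absolute constant.

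### Method

Bounding double points by Chern–Simons invariants is the idea of [DS], where meridians are traceless. Other holonomy parameters are developed in [Im, DISST] and used in [IPT]. Here we let the meridional angle $\theta$ tend to zero as the twisting grows. A positive double point costs energy of order $\theta^2$, while the relevant Chern–Simons invariant of $K(m,m)$ has order $\theta$.

We need no Floer homology. We use only a one-dimensional moduli space, in the manner of Fintushel–Stern [FS] and Hedden–Kirk [HK].

## 2. An instanton inequality

Write $K\succeq K'$ if $K'$ is obtained from $K$ by a sequence of changes of positive crossings to negative ones. The trace of these changes extends an immersed disc for $K$ to one for $K'$, adding only negative double points. Hence $c^+(K)\ge c^+(K')$.

Identify $SU(2)$ with the unit quaternions. For a unit vector $\mathbf u$, we say that $e^{\theta\mathbf u}$ has *angle* $\theta$ and *axis* $\mathbf u$.

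Fix an integer $N\ge3$, and put $\theta_N=\pi/N$ and $\omega=e^{2i\theta_N}$. For a knot $J$, let $R_N(J)$ be the set of conjugacy classes of $SU(2)$ representations of its group in which meridians have angle $\theta_N$. Let $\vartheta$ be the abelian one. We write $\sigma_\omega$ for the Levine–Tristram signature, with the convention that the positive trefoil has signature $-2$.

We use the singular $SU(2)$ connections of Kronheimer and Mrowka, with holonomy parameter $1/(2N)$. The metric has cone angle $2\pi/\nu$, where $\nu$ is a large multiple of $2N$, so these are orbifold connections. Normalise the energy as
$$\mathcal E(A)=\frac{N^2}{8\pi^2}\int\operatorname{tr}(F_A\wedge F_A).$$
The integrand is non-negative for instantons. We quote the following standard facts from [KM1, KM2]. See also [Im, §2], and [Do, Chapters 3–4] for the analysis on cylindrical ends.

**(G1)** On a closed oriented pair $(X,\Sigma)$, a singular connection with instanton number $k$ and monopole number $l$ has
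$$\mathcal E=N^2k+Nl-\tfrac14\Sigma\cdot\Sigma .$$
Its moduli space has formal dimension $8k+4l-3(1-b_1+b^+)+\chi(\Sigma)$.

**(G2)** Uhlenbeck compactness holds. The energy lost at each bubble point is a positive multiple of $N$.

**(G3)** If $\Delta_J(\omega)\ne0$, then $\vartheta$ is non-degenerate. Moduli spaces on a pair with cylindrical end $[0,\infty)\times(S^3,J)$ and limit $\vartheta$ are then cut out by Fredholm equations. Moreover, there is $\varepsilon>0$, depending only on the end, such that instantons on a half-cylinder with limit $\vartheta$ and energy at most $\varepsilon$ decay exponentially, with uniform constants.

For $\rho\in R_N(J)$, define $\operatorname{cs}(\rho)\in\mathbb R/N\mathbb Z$ to be the energy of any singular connection on $[0,1]\times(S^3,J)$ running from $\rho$ to $\vartheta$. This is well defined by (G1), and $\operatorname{cs}(\vartheta)=0$.

**Proposition 1.** *Let $J_0\succeq J_1\succeq\dots\succeq J_r$ be knots, with $r\ge 0$. Suppose that $c:=c^+(J_0)<N$, that $\Delta_{J_r}(\omega)\ne0$, and that $\sigma_\omega(J_r)=-2$. Then there are $\rho_j\in R_N(J_j)$ and real numbers $e_j\equiv\operatorname{cs}(\rho_j)\pmod N$ with*
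$$c\ge e_0\ge e_1\ge\dots\ge e_r>0.$$

*Proof.* Take an immersed disc for $J_0$ with $c$ positive double points. Extend it by the traces of the crossing changes, and blow up all double points. This gives an embedded disc $\Sigma$ in $X=B^4\#\,b\,\overline{\mathbb{CP}}{}^2$, with boundary $J_r$ and
$$\tfrac12[\Sigma]=(1,\dots,1,0,\dots,0)\in\mathbb Z^b\qquad(c\text{ ones}).$$
There are nested 3-spheres $Y_0,\dots,Y_r=\partial X$ with $Y_j\cap\Sigma=J_j$. All blow-ups at positive double points lie inside $Y_0$.

Attach a cylindrical end. For each positive integer $T$, choose a metric with a product neck $[0,T]\times Y_j$ for every $j$, keeping the metrics on the $Y_j$ fixed. The last neck is the initial segment of the end.

*Step 1: reducibles.* We have $H_1(X)=0$ and $b^+(X)=0$. So there is one finite-energy reducible instanton for each $x\in\mathbb Z^b$, with orbifold Chern class $x+[\Sigma]/(2N)$. Its energy is $|Nx+\frac12[\Sigma]|^2$. This equals $c$ for $x=0$, and is larger otherwise because $N\ge3$.

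Let $A_0$ be the reducible with $x=0$. Let $M_T$ be the moduli space of instantons with limit $\vartheta$ and the topological type of $A_0$. All its points have energy $c$, and $A_0$ is its only reducible.

*Step 2: dimension.* Let $S\subset B^4$ be a pushed-in Seifert surface for $J_r$, of genus $g$. Let $A_S$ be the flat abelian singular connection on $(B^4,S)$. Cap off both $A_0$ and $A_S$ with a reversed copy of $A_S$. Both closed pairs have $k=l=b_1=b^+=0$. By excision and (G1), the formal dimension at $A_0$ exceeds that at $A_S$ by $2g$.

The adjoint local system of $A_S$ is $\mathbb R\oplus\mathbb C_\omega$. The first summand contributes $-1$ to the formal dimension. The cohomology $H^*(B^4\setminus S;\mathbb C_\omega)$ is concentrated in degree two. There it has complex dimension $2g$ and signature $\sigma_\omega(J_r)$ [Vi]. So the second summand contributes $-(2g+\sigma_\omega(J_r))$. Hence $M_T$ has formal dimension $-1-\sigma_\omega(J_r)=1$.

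*Step 3: $M_T$ is not compact.* Suppose that it is. Since $b_1=b^+=0$, the linearised equation on a slice at $A_0$ has kernel $\mathbb C^{h+1}$ and cokernel $\mathbb C^h$ for some $h$. The stabiliser $U(1)$ acts on both with weight two.

A small equivariant finite-rank perturbation near $A_0$ makes the linearisation surjective. The zero set near $A_0$ is then $\mathbb C/U(1)$, a half-line. A further small perturbation away from $A_0$ makes all other zeros regular. Fredholm maps are locally proper, so the zero set remains compact if the perturbations are small and supported near $M_T$. We obtain a compact 1-manifold with exactly one boundary point, which is impossible.

*Step 4: stretching the necks.* There is no bubbling, because $c<N$. By (G2) and (G3), the set of $A\in M_T$ with energy at most $\varepsilon$ on $[T,\infty)\times Y_r$ is compact. So some $A_T\in M_T$ has energy greater than $\varepsilon$ there.

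Each neck contains a band of length one on which $A_T$ has energy at most $c/T$. Pass to a subsequence $T\to\infty$ along which, for each $j$:

- $A_T$ converges modulo gauge on the interior of the $j$th band to a flat connection $\rho_j$;
- the energy of $A_T$ beyond the middle slice of that band converges to a number $e_j$.

Then $c\ge e_0\ge\dots\ge e_r\ge\varepsilon$.

Now take the part of $A_T$ beyond the $j$th slice. Changing its energy by $o(1)$, make it equal to $\rho_j$ on the slice and to $\vartheta$ far along the end. Attach a cylinder running from $\vartheta$ to $\rho_j$. Cap off both ends using flat abelian connections singular along pushed-in Seifert surfaces. The resulting closed surface is null-homologous, since only negative double points were blown up outside $Y_0$. So (G1) gives $e_j-\operatorname{cs}(\rho_j)\in N\mathbb Z$. ∎

We compute $\operatorname{cs}$ by the method of Kirk and Klassen [KK]. Let $V\subset S^3$ be a solid torus that is either a tubular neighbourhood of $J$ or disjoint from $J$. Let $\rho_t$, $0\le t\le1$, be a piecewise smooth path of representations of $\pi_1(S^3\setminus(J\cup V))$ from $\vartheta$ to some $\rho\in R_N(J)$. If $V$ is disjoint from $J$, we require meridians of $J$ to have angle $\theta_N$ throughout.

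**Lemma 2.** *Suppose that $\rho_t$ sends a basis of $\pi_1(\partial V)$ to $e^{\phi_1(t)\mathbf u(t)}$ and $e^{\phi_2(t)\mathbf u(t)}$, with $\phi_1,\phi_2,\mathbf u$ piecewise smooth. Suppose also that the integer combination of $\phi_1,\phi_2$ corresponding to the meridian of $V$ has the same value at $t=0$ and $t=1$. Close up the plane curve $(\phi_1,\phi_2)$ by a straight segment, and let $\mathcal A$ be the signed area enclosed. Then*
$$\operatorname{cs}(\rho)=\pm\frac{\mathcal A}{2\theta_N^2},$$
*where the sign depends only on the orientation of the basis.*

*Proof.* Conjugate so that $\mathbf u$ is constant. Along the segment the meridian of $V$ has constant holonomy, so the segment defines a path of flat connections on $V$ (singular along $J$ if $J\subset V$).

Build a connection on $[0,1]\times S^3$ by using this path on $V$ and the path $\rho_t$ outside $V$. A path of flat connections has $\operatorname{tr}(F\wedge F)=0$, so these pieces contribute no energy.

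On the collar $[0,1]^2\times T^2$ between them, use $\operatorname{diag}(i,-i)(\Phi_1\,dx_1+\Phi_2\,dx_2)$. Here $x_1,x_2\in\mathbb R/\mathbb Z$, and $\Phi:[0,1]^2\to\mathbb R^2$ is a homotopy rel endpoints between the curve and the segment. On the collar,
$$\operatorname{tr}(F\wedge F)=\pm4\,d\Phi_1\wedge d\Phi_2\wedge dx_1\wedge dx_2 .$$
So the energy is $\pm N^2\mathcal A/(2\pi^2)$. ∎

## 3. Proof of Theorem C

Undoing the shorter twist region gives the upper bound. For $n\ge m$ we have $K(m,n)\succeq K(m,m)$, and similarly with the roles exchanged. So it suffices to prove $c^+(J)>m/4$ for $J=K(m,m)$. For $m=1$ this is the signature bound. Assume $m\ge2$ and take $N=2m$.

We have $\Delta_J(e^{2i\theta})=1-4m^2\sin^2\theta$. Put $\theta_0=\arcsin\frac1{2m}<\theta_N$. The signature of $J$ at $e^{2i\theta}$ is $-2$ for $\theta_0<\theta\le\theta_N$.

The knot $J$ arises from the Borromean rings by $-1/m$ surgery on two components. Write $[g,h]=ghg^{-1}h^{-1}$. The standard presentation of the Borromean group gives
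$$\pi_1(S^3\setminus J)=\langle x,y,z\mid x=a^m,\ y=b^m\rangle,\qquad a=[y,z^{-1}],\quad b=[z,x^{-1}].$$
Here $z$ is a meridian and $\lambda=[x,y^{-1}]$ is the corresponding longitude. Their orientations will not matter.

**The representations.** Consider a non-abelian representation with $z=e^{\theta\mathbf w}$ and $0<\theta\le\theta_N$. Each of $a,b$ is a product of two elements of angle $\theta$. So
$$a=e^{\xi\mathbf u},\qquad b=e^{\eta\mathbf v},\qquad 0\le\xi,\eta\le2\theta\le\pi/m .$$
If $x$ or $y$ were central, the representation would be abelian. Hence $0<\xi,\eta<\pi/m$.

For $g\in\{y,z\}$, the element $ag^{-1}$ is conjugate to $g^{-1}$. Comparing real parts gives $\mathbf u\cdot\operatorname{Im}g=\tan(\xi/2)\operatorname{Re}g$. The same argument applies to $b$ with $g\in\{x,z\}$. Therefore
$$\mathbf v\cdot\mathbf w=\tan\tfrac\eta2\cot\theta,\qquad \mathbf u\cdot\mathbf v=\tan\tfrac\xi2\cot m\eta=\tan\tfrac\eta2\cot m\xi. \tag{3.1}$$
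So the function $\cot(t/2)\cot(mt)$ takes the same value at $\xi$ and $\eta$. On $(0,\pi/m)$ its derivative is
$$-\frac{2m\sin t+\sin 2mt}{4\sin^2(t/2)\sin^2(mt)}<0 .$$
Hence $\xi=\eta$.

Put $U=\sin^2(\xi/2)$ and $S=\sin^2(m\xi)$, and write $\lambda=e^{\phi\mathbf w}$. Apply the identity $\operatorname{Re}[g,h]=1-2|\operatorname{Im}g\times\operatorname{Im}h|^2$ to $a$ and to $\lambda$. Using (3.1), we get
$$U=S\,\frac{\sin^2\theta-U}{1-U},\qquad \sin^2\frac\phi2=S\,\frac{S-U}{1-U}. \tag{3.2}$$
The first equation says that
$$\sin^2\theta=U+\frac{U(1-U)}S=\sin^2\frac\xi2+\frac{\sin^2\xi}{4\sin^2m\xi}. \tag{3.3}$$

The right side of (3.3) tends to $\sin^2\theta_0$ as $\xi\to0$. It is strictly increasing on $(0,\pi/m)$, because $\cot\xi>m\cot m\xi$ there. So $\theta$ determines $\xi$. By (3.1), it then determines the generating pair $(y,z)$ up to conjugacy. Thus there is at most one non-abelian class for each $\theta$.

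By Herald's theorem [He], a non-abelian representation with meridional angle $\theta$ exists whenever the Alexander polynomial and the signature at $e^{2i\theta}$ are both non-zero. So there is exactly one class for each $\theta\in(\theta_0,\theta_N]$.

Normalise $\mathbf w=\mathbf i$, and put $\mathbf v$ in the upper half of the $(\mathbf i,\mathbf j)$-plane. By (3.1) and (3.3), the representations then form a real-analytic arc parametrised by $\xi$. The arc extends analytically to an abelian representation at $\xi=0$, $\theta=\theta_0$. Its other endpoint $\rho$ is the only non-abelian element of $R_N(J)$.

**The longitude.** Choose $\phi$ continuously along the arc, with $\phi=0$ at $\xi=0$. Since $\sin^2\theta<1$, equation (3.3) gives $S>U$. By (3.2), $\sin(\phi/2)\ne0$ for $\xi>0$. Replacing $\lambda$ by its inverse if necessary, we have $0<\phi<2\pi$.

Equation (3.2) and analyticity give
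$$\cos\frac\phi2=\cos(m\xi)\sqrt{1+\frac S{1-U}} .$$
So $\phi<\pi$ for $\xi<\theta_N$, and $\phi>\pi$ for $\xi>\theta_N$.

Let $\theta_1$ be the value of $\theta$ at $\xi=\theta_N$. There $S=1$, and (3.3) gives $\sin\theta_1\ge\sin(\theta_N/2)$ and $\sqrt2\sin(\theta_1/2)=\sin(\theta_N/2)$. By concavity of the sine,
$$\theta_N/2\le\theta_1\le\theta_N/\sqrt2 .$$

**The Chern–Simons invariant.** Start at $\vartheta$, decrease the meridional angle to $\theta_0$ through abelian representations, and then follow the arc to $\rho$. Lemma 2 gives $\operatorname{cs}(\rho)=\pm I$, where
$$I=\frac1{2\theta_N^2}\int_{\theta_0}^{\theta_N}\phi\,d\theta .$$
Since $\pi/(2\theta_N)=m$, the bounds on $\phi$ and $\theta_1$ give
$$\Big(1-\frac1{\sqrt2}\Big)m\le\frac{\pi(\theta_N-\theta_1)}{2\theta_N^2}\le I\le\frac{\pi\theta_1+2\pi(\theta_N-\theta_1)}{2\theta_N^2}\le\frac{3m}2 .$$
Hence none of $0$, $I$, $-I$ is congruent modulo $2m$ to a number in $(0,m/4]$. Proposition 1 with $r=0$ shows that $c^+(J)>m/4$. ∎

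## 4. Proof of Theorem B

Two crossings of a knot diagram are *interlaced* if the knot visits them alternately. We use the same word for twist regions. The crossings of a single antiparallel twist region are pairwise non-interlaced. The first lemma is known from the theory of trivialising numbers (see [Ha]).

**Lemma 3.** *Let $D$ be a knot diagram with $n$ crossings, and let $\mathcal S$ be a set of pairwise non-interlaced crossings. Then $u(D)\le(n-|\mathcal S|)/2$.*

*Proof.* We claim that some choice of crossing information outside $\mathcal S$ gives the unknot for every choice on $\mathcal S$.

If $\mathcal S$ is empty, make the diagram descending. Otherwise some crossing of $\mathcal S$ is the base of a loop that meets no other crossing of $\mathcal S$. Make this loop descending and put it above everything else. It can then be shrunk away, and the claim follows by induction.

By reflection, the opposite choice outside $\mathcal S$ has the same property. One of the two choices differs from $D$ in at most $(n-|\mathcal S|)/2$ crossings. ∎

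**Lemma 4.** *Suppose that a positive diagram of a knot $K$ has two disjoint, interlaced, antiparallel twist regions, each with at least $2m+1$ crossings. Then $K\succeq K(m,m)$.*

*Proof.* Choose discs $B_1,B_2$ in the projection sphere, each containing $2m$ consecutive crossings of one region. In the complementary annulus the knot consists of four arcs, each joining $B_1$ to $B_2$. Number them $\alpha_1,\dots,\alpha_4$ in order along $K$, with $\alpha_1$ leaving $B_1$. Then $\alpha_1,\alpha_2$ meet one end of the twist in $B_1$, and $\alpha_3,\alpha_4$ meet the other end.

Around each disc the endpoints alternate between incoming and outgoing. So they occur in the cyclic order $1,2,3,4$, in one direction or the other. Shifting $B_2$ by one crossing reverses its direction. We may therefore assume that the endpoints of the $\alpha_i$ can be joined by four disjoint arcs $\alpha_i^0$ in the annulus. Replacing each $\alpha_i$ by $\alpha_i^0$ gives the standard diagram of $K(m,m)$.

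Now change crossings in the annulus so that each $\alpha_i$ is descending and lies above $\alpha_j$ for $i<j$. The resulting tangle depends only on the homotopy classes of the arcs rel endpoints. Say $\alpha_i$ makes $w_i$ more turns around the annulus than $\alpha_i^0$.

Thicken $B_1$ and $B_2$ to balls. Their complement is $S^2\times[0,1]$, and the annulus is the equator times $[0,1]$. The tangle is a spherical braid in which four points lie on four different parallels, ordered from north to south, and the $i$th point turns $w_i$ times about the polar axis.

Move the first and fourth points to the poles. A full rotation of all four points does not change the knot, since it can be absorbed by rotating a ball. What remains is $j=\pm(w_2-w_3)$ full twists of the first two strands. These add to the twist in $B_1$, so the knot is $K(m+j,m)$.

The opposite choice at every crossing in the annulus reflects the braid and gives $K(m-j,m)$. All crossings of the original diagram are positive. Hence $K\succeq K(m+|j|,m)\succeq K(m,m)$. ∎

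*Proof of Theorem B.* Let $L$ have components $L_i$, with subdiagrams $D_i$. Put $c=c^+(L)$ and $c_i=c^+(L_i)$, and let $\ell$ be the sum of the pairwise linking numbers. Counting intersections of discs, and stacking the components of the positive diagram, give respectively
$$\ell+\sum c_i\le c,\qquad u(D)\le\ell+\sum u(D_i). \tag{4.1}$$

We also use the known inequality
$$\beta(D_i)\le2c_i. \tag{4.2}$$
Indeed, Rasmussen's concordance invariant satisfies $s(L_i)=\beta(D_i)$ for a positive diagram, and $s(K_-)\le s(K_+)\le s(K_-)+2$ [Ra]. An immersed disc decomposes into concordances and crossing changes [OS, Proposition 2.1], so $s(L_i)\le2c_i$.

If $c=0$, then (4.1) and (4.2) show that $L$ is an unlink, so $u(D)=0$. Assume $c\ge1$. For the first inequality we may treat the connected pieces of $D$ separately. We may also remove nugatory crossings, which changes neither $u(D)$ nor $\beta(D)$.

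Then every vertex of the Seifert graph has degree at least two. A Seifert circle of degree two has both its crossings on the same side, since otherwise they would be nugatory. So it bounds a bigon. Consequently each maximal path of edges through vertices of degree two is an antiparallel twist region.

If the Seifert graph is a cycle, then $D$ has no self-crossings of components. Otherwise, suppressing the vertices of degree two gives a graph of minimum degree at least three, which has at most $3\beta(D)-3$ edges. In either case the self-crossings of the components form at most $3\beta(D)-3$ antiparallel twist regions. (Compare [St].)

Call such a region *long* if it has more than $8c$ crossings. Suppose that two long regions of some $D_i$ were interlaced. Then Lemma 4 and Theorem C would give
$$c\ge c_i\ge c^+\big(K(4c,4c)\big)>c,$$
which is absurd. So the crossings in the long regions of $D_i$ are pairwise non-interlaced. By Lemma 3 and (4.1),
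$$u(D)\le c+\tfrac12\big(3\beta(D)-3\big)\,8c\le12\,\beta(D)\,c .$$

Finally, apply this inequality to each $D_i$ and use (4.2). This gives $u(D_i)\le24c_i^2$. Then (4.1) gives $u(D)\le24c^2$. ∎

## 5. Proof of Theorem A

After nugatory crossings are removed, an alternating or minimal diagram of $L$ is a connected sum of reduced special alternating diagrams (see [MP, §3]). It is therefore positive, with $\beta(D)=|\sigma(L)|$. So (1) follows from Theorem B.

For (2) we extend the argument of [MP] to a branched cover that need not be spin. Take a reduced, twist-reduced alternating diagram with $n$ crossings. Its positive-definite Goeritz lattice $\Lambda$ has rank $n-|\sigma(L)|$. It is generated by the white regions $v_0,\dots,v_r$, which satisfy
$$\sum v_i=0,\qquad\sum v_i\cdot v_i=2n. \tag{5.1}$$
Section 3 of [MP] proves the following statement.

> Suppose that $\Lambda$ embeds in $\mathbb Z^n$ using every coordinate, and is orthogonal to $p$ vectors of norm two with disjoint supports. Then every alternating or minimal diagram of $L$ can be unlinked by $p$ crossing changes.

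Suppose that $L$ bounds immersed discs with $p$ positive and $q$ negative double points. Blow them all up to get $\Sigma\subset X$, and let $\pi:W\to X$ be the double cover branched along $\Sigma$.

By [NO, Theorem 1 and Proposition 2.3], $W$ is negative definite with $b_2(W)=|\sigma(L)|+2q$. Moreover, the preimages of the exceptional spheres are orthogonal classes of square $-2$, and they span a primitive sublattice of $H_2(W)/\mathrm{torsion}$. Call them $r_1,\dots,r_p$ for the positive double points and $s_1,\dots,s_q$ for the negative ones.

Glue $-W$ to the simply connected filling with intersection form $\Lambda$, as in [NO, MP]. Donaldson's theorem gives an embedding $\Lambda\subset\mathbb Z^{n+2q}$. Since the filling has $H_1=0$, we have $\Lambda^\perp=H_2(-W)/\mathrm{torsion}$.

Let $\mathcal L\to X$ be the line bundle with $c_1(\mathcal L)$ dual to $[\Sigma]/2$. Then $W$ embeds in the total space of $\mathcal L$ with normal bundle $\pi^*\mathcal L^2$. So $w_2(W)=\pi^*(w_2(X)+c_1(\mathcal L))$. This means that
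$$x\cdot x\equiv x\cdot(s_1+\dots+s_q)\pmod2\qquad\text{for all }x\in\Lambda^\perp .$$
Hence every coordinate not used by $\Lambda$ lies in the support of some $s_j$. So at most $2q$ coordinates are unused.

By (5.1), each used coordinate contributes at least $2$ to a sum equal to $2n$. So at most $n$ coordinates are used. It follows that exactly $n$ are used, and that the supports of the $s_j$ partition the other $2q$.

Two orthogonal vectors of norm two have equal or disjoint supports. If the supports are equal, their sum is divisible by two. Primitivity therefore forces the supports of all the $r_i$ and $s_j$ to be disjoint. Thus the $r_i$ lie in the span of the $n$ used coordinates, and the quoted statement proves (2).

The final inequality of Theorem A follows from (2) if $c^+(L)=p$. Otherwise $c^+(L)\le(p+1)(c^+(L)-p)$, and it follows from (1). ∎

## 6. Proof of Theorem D

Since $K_{n+1}\succeq K_n$, the numbers $c^+(K_n)$ are non-decreasing. Suppose for a contradiction that $c^+(K_n)\le\ell-1$ for all $n$.

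Take $N$ large and $\theta=\theta_N$. Consider the integers $n$ for which
$$s:=4\ell n\theta^2\in[2,3\ell].$$
Let $n_-$ and $n_+$ be the least and greatest of them. All error terms below are uniform in such $n$.

**The signature.** The Conway skein relation gives $\Delta_{K_n}(\omega)=1-s+O(\theta^2)<0$. For large $N$ we have $\Delta_{K_0}(\omega)>0$ and $\sigma_\omega(K_0)=0$.

Use a Seifert surface disjoint from the circle $C$ that encircles the two strands. The Seifert matrices of $K_n$ and $K_0$ then differ by a negative semidefinite matrix of rank one. Hence $\sigma_\omega(K_n)=-2$.

**The groups.** Outside the inserted twists, the diagram is a fixed tangle with two arcs $L_1,L_2$. Each arc leaves one end of the twist region and returns to the same end. The signed count of crossings at which $L_1$ passes under $L_2$ is $\ell$.

Let $\mu_i$ and $\mu_i'$ be the initial and final Wirtinger generators of $L_i$. Our convention is that passing under $g$ at a positive crossing replaces $\mu$ by $g\mu g^{-1}$. Turning the diagram over if necessary, assume that $L_1$ enters the twist region as an understrand. The loop around the two strands is then
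$$h=\mu_1(\mu_1')^{-1}=\mu_2'\mu_2^{-1},$$
and each full twist conjugates both generators by $h$.

The group of $K_n\cup C$ is obtained from the tangle group by adding a generator $Q$ and the relations
$$\mu_2=Q\mu_1'Q^{-1},\qquad\mu_2'=Q\mu_1Q^{-1}. \tag{6.1}$$
The elements $Q,h$ form a peripheral basis for $C$. The oriented link exterior and this basis do not depend on $n$. The group of $K_n$ is obtained by setting $Q=h^n$.

**The representations.** For the moment, treat $\theta$ as a small real variable. Give all generators of the tangle group angle $\theta$. Up to conjugacy, the axes of $\mu_1$ and $\mu_2$ are
$$\mathbf n_1=\mathbf i,\qquad\mathbf n_2=\cos\gamma\,\mathbf i+\sin\gamma\,\mathbf j,\qquad\gamma\in\mathbb R .$$

Each Wirtinger relation says that an axis is obtained from the preceding one by a rotation through $\pm2\theta$ about another axis. At $\theta=0$ this system is non-degenerate, and it says that the axis is constant along each arc. By the implicit function theorem and compactness, it has a unique solution for all small $\theta$. The solution is analytic in $(\theta,\gamma)$ and periodic in $\gamma$.

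To first order in $\theta$, self-crossings have no effect. So the axis of $\mu_1'$ is
$$\mathbf n_1'=\mathbf n_1+2\ell\theta\,\mathbf n_2\times\mathbf n_1+O(\theta^2).$$
It follows that $\log h=2\ell\theta^2\sin\gamma\,\mathbf k+O(\theta^3)$. When $\sin\gamma=0$ the solution is abelian and $h=1$. So the analytic function $\log h$ is divisible by $\theta^2\sin\gamma$. We may therefore write
$$h=e^{y\mathbf v},\qquad y=2\ell\theta^2\sin\gamma\,\big(1+O(\theta)\big),\qquad\mathbf v=\mathbf k+O(\theta),$$
with $y$ and the unit vector $\mathbf v$ analytic.

Take real parts in $\mu_1=h\mu_1'$ and $\mu_2'=h\mu_2$. This gives $\mathbf v\cdot\mathbf n_1'=\mathbf v\cdot\mathbf n_2$ when $y\neq0$, and hence everywhere by continuity. So a rotation about $\mathbf v$ carries $\mathbf n_1'$ to $\mathbf n_2$. Its angle is
$$2\psi=\gamma+O(\theta),$$
where $2\psi-\gamma$ is analytic, is periodic in $\gamma$, and vanishes at $\gamma=0$. Then $Q=e^{\psi\mathbf v}$ satisfies (6.1).

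For $\theta=\theta_N$ we have constructed a path $\rho_\gamma$ of representations of the link group, with $\rho_0=\vartheta$. Every element of $R_N(K_n)$ agrees on the tangle group with some $\rho_\gamma$, and then $\psi\equiv ny\pmod\pi$. After shifting $\gamma$ by a multiple of $2\pi$, we have $\psi=ny$, and the element is $\rho_\gamma$ itself. The equation $\psi=ny$ reads
$$\gamma-s\sin\gamma=O(\theta). \tag{6.2}$$
The error is $O(\theta)$ in the $C^1$ norm, and it vanishes at $\gamma=0$.

**The Chern–Simons invariants.** Apply Lemma 2 to the path from $\rho_0$ to $\rho_\gamma$, with $V$ a neighbourhood of $C$. There is a sign $\epsilon$, independent of $n$ and $N$, such that
$$\operatorname{cs}(\rho_\gamma)=\frac{\epsilon}{2\theta^2}\Big(\int y\,d\psi-\frac{\psi^2}{2n}\Big)=\epsilon\ell f_s(\gamma)+O(\theta),\qquad f_s(\gamma)=\sin^2\frac\gamma2-\frac{\gamma^2}{4s}.$$

In $[-\pi,\pi]$ the function $\gamma-s\sin\gamma$ has exactly three zeros, $0$ and $\pm\gamma_s$, and they are simple. So for large $N$, each solution of (6.2) is of one of three types:

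- (a) $\gamma=0$;
- (b) $|\gamma|=\gamma_s+O(\theta)$;
- (c) $\pi<|\gamma|\le s+O(\theta)$.

Put $F(s)=f_s(\gamma_s)$. On $[0,\pi]$, the function $f_s$ attains its maximum only at $\gamma_s$. Hence there is $\delta>0$, independent of $N$ and of $s\in[2,3\ell]$, such that solutions of types (a) and (c) satisfy
$$f_s(\gamma)\le\max\{0,f_s(\pi)\}\le F(s)-\delta. \tag{6.3}$$

**Following the largest value.** Apply Proposition 1 to the chain $K_{n_+}\succeq K_{n_+-1}\succeq\dots\succeq K_{n_-}$. For each $n$ we obtain a solution $\gamma(n)$ of (6.2) and a number $e(n)$, with
$$\ell-1\ge e(n_+)\ge\dots\ge e(n_-)>0,\qquad e(n)=\epsilon\ell f_s(\gamma(n))+O(\theta).$$
The congruences modulo $N$ have become equalities because both sides are bounded independently of $N$.

At $n=n_-$ we have $s=2+O(\theta^2)$, which excludes type (c). Type (a) would give $e(n_-)=0$. So $\gamma(n_-)$ has type (b). Since $F(2)>0$, it follows that $\epsilon=+1$.

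Suppose that $\gamma(n)$ has type (b). Then
$$e(n+1)\ge e(n)=\ell F(s)+O(\theta).$$
Passing from $n$ to $n+1$ changes $s$ by only $O(\theta^2)$. So for large $N$, (6.3) forces $\gamma(n+1)$ to have type (b) as well.

By induction $\gamma(n_+)$ has type (b). Letting $N\to\infty$ gives
$$\ell-1\ge\ell F(3\ell)\ge\ell f_{3\ell}(\pi)=\ell-\frac{\pi^2}{12},$$
which is false. This proves the first statement.

For the pretzel knots, twist in the last column. The band move gives the two-component link $P(a_1,\dots,a_{2g})$, whose linking number is $\ell=\frac12\sum a_i$. So $c^+\ge\ell$ for large $a$. Lemma 3, with $\mathcal S$ the last column, gives $u(D)\le\ell$. ∎
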